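# Weierstrass preparation forces analyticity: a proof by adding two roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parusiński and Rolin proved that a quasianalytic system satisfying Weierstrass preparation consists of analytic germs. We give a short proof that treats all dimensions at once. Given a germ $f$, we prepare one explicit sum of two squares. The mean of the two roots of its Weierstrass polynomial then yields a harmonic extension of $f$. We also recover, with a complete proof, the refinement that preparation in three variables suffices.

## 1. Introduction

### The theorem

Let $\mathcal A_n$ be the ring of real analytic germs at $0\in\mathbb R^n$, and let $\hat f$ denote the Taylor series at $0$ of a smooth germ $f$. Following [PR], a *quasianalytic system* is a family $\mathcal C=(\mathcal C_n)_{n\in\mathbb N}$ of rings of real smooth germs at $0\in\mathbb R^n$ with the following properties.

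1. $\mathcal A_n\subset\mathcal C_n$.
2. If $f\in\mathcal C_n$, and $g_1,\dots,g_n\in\mathcal C_m$ vanish at $0$, then $f(g_1,\dots,g_n)\in\mathcal C_m$.
3. If $f\in\mathcal C_n$, $f(0)=0$ and $\partial_nf(0)\ne0$, then $f(x',\psi(x'))=0$ for some $\psi\in\mathcal C_{n-1}$ with $\psi(0)=0$. Here $x'=(x_1,\dots,x_{n-1})$.
4. If $f\in\mathcal C_n$ and $f(x',0)=0$, then $f\in x_n\mathcal C_n$.
5. If $f\in\mathcal C_n$ and $\hat f=0$, then $f=0$.

Such a system is closed under differentiation. Indeed, (4) gives $f(x+te_j)-f(x)=t\,q(x,t)$ with $q\in\mathcal C_{n+1}$, and then $\partial_jf(x)=q(x,0)$.

A germ $F\in\mathcal C_n$ has *order $d$ in $x_n$* if $F(0,x_n)$ vanishes to order exactly $d$ at $0$. The system *satisfies Weierstrass preparation* if the following holds for all $n$.

> $(\mathcal W_n)$ Every $F\in\mathcal C_n$ of order $d$ in $x_n$ can be written as $F=U\cdot\big(x_n^d+a_1(x')x_n^{d-1}+\dots+a_d(x')\big)$, where $U\in\mathcal C_n$, $U(0)\neq0$, $a_j\in\mathcal C_{n-1}$ and $a_j(0)=0$.

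**Theorem** (Parusiński–Rolin [PR]). *If a quasianalytic system $\mathcal C$ satisfies Weierstrass preparation, then $\mathcal C_n=\mathcal A_n$ for all $n$.*

**Complement** ([PR]). *The same conclusion holds assuming only $(\mathcal W_3)$.*

### Earlier results and proofs

For non-analytic quasianalytic Denjoy–Carleman classes, Childress [C] proved that Weierstrass division fails. Acquistapace, Broglia, Bronshtein, Nicoara and Zobin [ABBNZ] proved that preparation fails in these classes, already in two variables.

For general systems, Elkhadiri and Sfouli [ES] proved that Weierstrass *division* forces analyticity. As recounted in [PR], they use division to realize the real and imaginary parts of $\hat f(x+iy)$ in the system, and obtain the Cauchy–Riemann equations by quasianalyticity. They pass from one variable to several by a theorem of Bochnak and Siciak [BS] on restrictions to lines. See [BK, §1] for a recent account of the subject.

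I know of two earlier routes to the Theorem.

* The proof in [PR] reduces to one variable by [BS]. For suitably normalized $f$, it establishes a decomposition $f=f_0(x',x_n^2)+x_nf_1(x',x_n^2)$ inside $\mathcal C$. This takes two preparations, two implicit equations, a monomial division and a parity argument for the formal Weierstrass polynomial. The proof then concludes as in [ES].
* Belotto da Silva, Biborski and Bierstone [BBB, Lemma 7.2] showed that, in a quasianalytic class, preparation in $k+1$ variables implies division in $k$ variables. This reduces the problem to the theorem of [ES], which must then be proved as above.

### What is new

The new contribution is the proof in §2. It rests on two observations.

* **Preparation complexifies a germ directly.** If $g$ is the inverse function of $\varphi$, the formal roots of $g(t)^2+s^2$ are $t=\hat\varphi(\pm is)$. Their sum is, up to sign, a coefficient of the Weierstrass polynomial. This removes both the even–odd decomposition and the passage through Weierstrass division.
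* **One complex variable serves all dimensions.** We complexify only the scalar $s$ in $f(x+sy)$, where $x,y\in\mathbb R^n$, and afterwards fix $s\ne0$. This removes the reduction to one variable, and with it the Bochnak–Siciak theorem.

The idea of turning a formal differential equation into a true one by quasianalyticity is taken from [ES]. Inverse functions also occur in the preparations in [PR] and [ABBNZ], where they serve to undo the substitution $t\mapsto t^2$.

Beyond calculus, §2 uses one textbook fact: *a harmonic function on an open subset of $\mathbb R^N$ is real analytic* [ABR, Chapter 1]. It takes the place of the analyticity of solutions of the Cauchy–Riemann equations in the earlier proofs.

Section 3 proves the Complement and is not needed for the Theorem.

## 2. Proof of the Theorem

**Lemma.** *Assume $(\mathcal W_{m+2})$. Let $\varphi(w,s)\in\mathcal C_{m+1}$, where $w\in\mathbb R^m$ and $s\in\mathbb R$, satisfy $\varphi(0)=0$ and $\partial_s\varphi(0)\ne0$. Then there is $u\in\mathcal C_{m+1}$ with*
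$$2\hat u(w,s)=\hat\varphi(w,is)+\hat\varphi(w,-is).$$

*Proof.* Let $s=g(w,t)$ be the unique local solution of $\varphi(w,s)=t$, so that $g(w,\varphi(w,s))=s$. By (3), $g\in\mathcal C_{m+1}$. The germ $g(w,t)^2+s^2$ has order $2$ in $t$, so preparation gives
$$g(w,t)^2+s^2=U(w,s,t)\,\big(t^2-2u(w,s)\,t+v(w,s)\big)$$
with $u,v\in\mathcal C_{m+1}$ and $U(0)\ne0$.

Take Taylor series and substitute for $t$ the series $t_\pm=\hat\varphi(w,\pm is)$, which have no constant term. The left side becomes $(\pm is)^2+s^2=0$, while $\hat U$ remains a unit. So $t_+$ and $t_-$ are roots of $t^2-2\hat ut+\hat v$ in the integral domain $\mathbb C[[w,s]]$. They are distinct because $\partial_s\varphi(0)\neq0$. Hence $t_++t_-=2\hat u$. ∎

*Proof of the Theorem.* Let $f\in\mathcal C_n$. Subtracting a constant, we may assume $f(0)=0$. Apply the Lemma to $\varphi=s+f(x+sy)$, with $w=(x,y)\in\mathbb R^n\times\mathbb R^n$; here $\partial_s\varphi(0)=1$. We get $u\in\mathcal C_{2n+1}$ with
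$$2\hat u(x,y,s)=\hat f(x+isy)+\hat f(x-isy).$$
On each of the two summands, $\partial_{y_j}^2$ acts as $-s^2\partial_{x_j}^2$. Hence the identities
$$s^2\Delta_xu+\Delta_yu=0,\qquad u(x,0,s)=f(x)$$
hold for the Taylor series. All their terms belong to $\mathcal C$. By (5), they therefore hold for the functions themselves on some neighbourhood $|x|,|y|,|s|<\varepsilon$.

Fix $0<c<\varepsilon$. Then $H(x,y)=u(x,y/c,c)$ is harmonic near $0\in\mathbb R^{2n}$, hence analytic. So $f(x)=H(x,0)$ is analytic. Together with (1), this gives $\mathcal C_n=\mathcal A_n$. ∎

**Remark.** Before its last sentence, this proof uses (1) only for polynomials. So if (1) is weakened to $\mathbb R[x_1,\dots,x_n]\subset\mathcal C_n$, preparation still implies $\mathcal C_n\subset\mathcal A_n$.

## 3. Three variables suffice

We now prove the Complement, so we assume only $(\mathcal W_3)$.

**One variable.** Let $f\in\mathcal C_1$. Adding an affine function, we may assume $f(0)=0$ and $f'(0)\ne0$. The Lemma, with $m=1$ and $\varphi(x,s)=f(x+s)$, gives $u\in\mathcal C_2$ with
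$$2\hat u(x,s)=\hat f(x+is)+\hat f(x-is).$$
By (5), $u$ is harmonic and $u(x,0)=f(x)$. Thus $\mathcal C_1=\mathcal A_1$.

**Several variables.** What remains is the classical fact that a formal series converging on every real line through $0$ is convergent (see [L], [BS]). For completeness we include the standard argument by Baire category and polarization.

Let $f\in\mathcal C_n$, and write $\hat f=\sum_kP_k$ with $P_k$ homogeneous of degree $k$. For each $\xi\in\mathbb R^n$, the germ $t\mapsto f(t\xi)$ lies in $\mathcal C_1=\mathcal A_1$ and has Taylor series $\sum_k P_k(\xi)t^k$. So the closed sets
$$E_M=\{\xi:\ |P_k(\xi)|\le M^k\text{ for all }k\ge1\},\qquad M=1,2,\dots,$$
cover $\mathbb R^n$. By Baire's theorem, some $E_M$ contains a closed ball with centre $a$ and radius $\delta>0$.

For a polynomial of degree at most $k$, each derivative of order $k$ equals the corresponding iterated difference quotient. Thus, for $k\ge1$ and any $h>0$,
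$$\partial_{j_1}\cdots\partial_{j_k}f(0)=\partial_{j_1}\cdots\partial_{j_k}P_k=h^{-k}\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\,P_k\Big(a+h\sum_{l\in I}e_{j_l}\Big).$$
For $h=\delta/k$, all the points on the right lie in the ball. Since $k^k\le e^kk!$, we obtain
$$|\partial^\alpha f(0)|\le(2Mk/\delta)^k\le(2eM/\delta)^k\,k!\qquad(|\alpha|=k\ge1).$$
By the multinomial theorem, $\hat f$ converges absolutely for $|x_1|+\dots+|x_n|<\delta/(2eM)$. Its sum belongs to $\mathcal C_n$ by (1), and equals $f$ by (5). ∎

The argument also identifies a specific germ for which preparation fails.

**Corollary.** *Let $\mathcal C$ be any quasianalytic system, and let $g\in\mathcal C_1$ satisfy $g(0)=0$ and $g'(0)\neq0$. Then*
$$(g(t)-x)^2+s^2$$
*can be prepared in $\mathcal C$ with respect to $t$ if and only if $g$ is analytic.*

*Proof.* Let $f=g^{-1}$, which lies in $\mathcal C_1$ by (3). The solution of $f(x+s)=t$ is $s=g(t)-x$. So the displayed germ is the only one prepared in the one-variable argument above. If it can be prepared, then $f$ is analytic, and so is $g$. The converse follows from the classical preparation theorem and (1). ∎

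In particular, if $g$ is not analytic, this germ cannot be prepared in any quasianalytic system containing $g$. We make no claim about whether $(\mathcal W_2)$ alone forces analyticity in a general system.
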